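\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Planck scale equidistribution at a prescribed point]{Planck scale equidistribution at a prescribed point for a point scatterer on the torus}
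\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a point scatterer on the square torus, we prove that almost all new eigenfunctions equidistribute in discs about a prescribed centre as soon as the radius exceeds the Planck scale by a factor tending to infinity, however slowly. This holds at every centre satisfying a Diophantine condition whose exceptions have Hausdorff dimension zero. The constant $2/\log2$ in the condition is best possible, and for the remaining centres we obtain the optimal logarithmic loss in terms of their Diophantine exponent. We also show that near a prescribed Diophantine point, a new eigenfunction of random energy converges in law to Berry's random wave.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}

According to Berry's model \cite{Berry}, an eigenfunction of a chaotic system with large eigenvalue $\lambda$ should look locally like a Gaussian superposition of plane waves, oscillating at the Planck scale $\lambda^{-1/2}$. Its mean square over a disc of radius $r$ about a given point should then approach its global mean square as soon as
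\begin{equation}\label{eq:Planck}
r\sqrt{\lambda}\to\infty .
\end{equation}
We establish this prediction, in the whole range \eqref{eq:Planck}, for the Laplacian with a delta potential on $\T^2=\R^2/2\pi\Z^2$. Such systems were proposed by \v{S}eba \cite{Seba} as examples in which a single point obstacle produces chaotic waves. The only centres that we exclude are those lying extraordinarily close to rational translates of the obstacle, and we show that an exclusion of this size is necessary.

\subsection{Small scale equidistribution}

For Laplace eigenfunctions on $\T^2$, Lester and Rudnick \cite{LR} proved equidistribution along a density one subsequence, uniformly in the centre, for $r>\lambda^{-1/2+\epsilon}$. Granville and Wigman \cite{GW} reached $r\sqrt\lambda\ge(\log\lambda)^{1+\frac13\log2+\epsilon}$, and showed that for general eigenfunctions some power of the logarithm is needed. Results at the Planck scale itself have been obtained by drawing the centre at random. In that setting Bourgain \cite{Bourgain} compared eigenfunctions having equal Fourier coefficients with Berry's random wave, and Sartori \cite{Sartori} used his method to study their mass; see also \cite{GW,WY}. An average over the centre gives no information about any particular centre.

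\subsection{Toral point scatterers}

A point scatterer at $x_0\in\T^2$ is a self-adjoint extension of $-\Delta$ restricted to $C_c^\infty(\T^2\setminus\{x_0\})$. The nontrivial extensions are indexed by $\phi\in(-\pi,\pi)$, see \cite{CdV,RU}. Apart from Laplace eigenfunctions which vanish at $x_0$, such an operator has a sequence $\Lambda=\Lambda_\phi$ of simple ``new'' eigenvalues. Their eigenfunctions $g_\lambda$ are Green's functions with pole at $x_0$, which we normalize to have mean square one on $\T^2$. Densities of subsets of $\Lambda$ refer to the proportion of the elements $\lambda\le X$ of $\Lambda$ that they contain, as $X\to\infty$. For a function $f$ on $\T^2$, write
\[
M(f;x,r)=\frac1{\pi r^2}\int_{|z|<r}|f(x+z)|^2\,dz .
\]

Rudnick and Uebersch\"ar \cite{RU} proved that $g_\lambda$ equidistributes at fixed scales along a set of density one, and Kurlberg and Uebersch\"ar \cite{KU} extended this to phase space. Exceptional subsequences exist, by work of Kurlberg and Rosenzweig \cite{KR}. The result closest to ours is due to Yesha \cite[Theorem 1.1]{Yesha}. It states that along a set of density one, $M(g_\lambda;x,r)\to1$ uniformly for $x\in\T^2$ and $r>\lambda^{-1/2+\epsilon}$.

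\subsection{Statement of the main results}

Given a centre $x\in\T^2$, put $y=(x-x_0)/2\pi$ and
\[
\theta(x)=\limsup_{q\to\infty}\frac{\log\log(1/\|qy\|)}{\log q}\in[0,\infty],
\]
where $q$ runs over the positive integers and $\|\cdot\|$ is the distance to the nearest integer point. For $y\in\mathbb{Q}^2$ we set $\theta(x)=\infty$. Note the double logarithm: $\theta(x)=0$ whenever one coordinate of $y$ is irrational and not a Liouville number, and the set where $\theta(x)>0$ has Hausdorff dimension zero. Throughout,
\[
\kappa=\tfrac12\log2=0.3465\ldots
\]

\begin{thm}\label{thm:main}
Fix $\phi\in(-\pi,\pi)$, $x\in\T^2$, and a positive function $W(\lambda)\to\infty$. Assume that either
\begin{enumerate}
\item $\theta(x)<2/\log2$, or
\item $\theta(x)\ge2/\log2$, and $W(\lambda)\ge(\log\lambda)^{\kappa-1/\theta(x)+\epsilon}$ for some $\epsilon>0$ and all large $\lambda$.
\end{enumerate}
Then there is a set $\Lambda'\subseteq\Lambda_\phi$ of density one along which
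\begin{equation}\label{eq:main}
\sup_{r\ge W(\lambda)/\sqrt\lambda}\bigl|M(g_\lambda;x,r)-1\bigr|\to0 .
\end{equation}
Along $\Lambda'$ we also have $M(g_\lambda;x',r)\to1$ uniformly for all $x'\in\T^2$ and $r\ge(\log\lambda)^3/\sqrt\lambda$.
\end{thm}

The last assertion contains the range of \cite[Theorem 1.1]{Yesha}. The main point is case (1), where nothing at all is lost against \eqref{eq:Planck}. The set $\Lambda'$ depends on $x$ and $W$.

Our second theorem shows that neither the constant $2/\log2$ nor the exponent $\kappa-1/\theta(x)$ can be improved, and that the range \eqref{eq:Planck} cannot be had uniformly in the centre.

\begin{thm}\label{thm:sharp}
Fix $\phi\in(-\pi,\pi)$.
\begin{enumerate}
\item For each $\vartheta\in(2/\log2,\infty]$ there is a dense set of centres $x$ with $\theta(x)=\vartheta$ such that, for every $0<c<\kappa-1/\vartheta$,
\[
M\bigl(g_\lambda;x,(\log\lambda)^c/\sqrt\lambda\bigr)\to\infty
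\]
along a set of positive upper density. For $\vartheta=\infty$, this holds at every centre with $y\in\mathbb{Q}^2$.
\item If $y\notin\mathbb{Q}^2$, then for every $W(\lambda)\to\infty$ the limit \eqref{eq:main} holds along a set of upper density one.
\end{enumerate}
\end{thm}

Thus, in the sense of upper density, equidistribution holds in the range \eqref{eq:Planck} if and only if $x-x_0$ is not a torsion point. Finally, we describe the eigenfunctions when $r\sqrt\lambda$ stays bounded.

\begin{thm}\label{thm:Berry}
Fix $\phi\in(-\pi,\pi)$, and suppose that for some $c,B>0$ we have $\|\langle l,y\rangle\|\ge c|l|^{-B}$ for all $0\ne l\in\Z^2$. Draw $\lambda$ uniformly from $\Lambda_\phi\cap(0,X]$. As $X\to\infty$, the random function $z\mapsto g_\lambda(x+z/\sqrt\lambda)$ converges in law, in $L^2_{\mathrm{loc}}(\R^2)$, to the centred Gaussian field with covariance $J_0(|z-z'|)$.
\end{thm}

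This applies for instance to $y=(\sqrt2,\sqrt3)$. At such a centre $M(g_\lambda;x,R/\sqrt\lambda)$ has a nonconstant limit law for each fixed $R$, so the hypothesis $W\to\infty$ in Theorem \ref{thm:main} is necessary.

The proofs begin by replacing $g_\lambda$ with the contribution of one lattice circle. That a typical new eigenvalue is very close to a Laplace eigenvalue is due to Rudnick and Uebersch\"ar \cite{RU2}, and the dominance of one circle among the Fourier coefficients appears in Keating and Uebersch\"ar \cite{KeU}. We need this dominance on each small disc, and obtain it from Hilbert's inequality. We are then left with exponential sums over lattice points on circles, at the fixed frequency $y$. Their mean square over the radius was studied by Bleher and Dyson \cite{BD}; we require fourth and higher moments, over typical radii only. Unique factorization in $\Z[i]$ makes the phases of these moments multilinear, so that Vinogradov's method applies unless $y$ is close to a rational point. Near a rational point we treat the Gaussian prime factors as independent random variables, a familiar model for lattice points on circles (see \cite[Remark 3.3]{GW} and \cite{KL}). Square root cancellation in Kloosterman sums then produces the constant $2/\log2$.

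Unlike \cite{Yesha}, we use the position of the new eigenvalues and not only their interlacing, so our results do not cover strong coupling. The method also gives nothing in dimension three.

\section{Point scatterers on the torus}

\subsection{The spectrum of the toral Laplacian}

We identify $\R^2$ with $\CC$ and $\Z^2$ with $\Z[i]$, so that $\langle\xi,y\rangle=\re(\xi\bar y)$, and we write $e(t)=e^{2\pi it}$. Let $\cN$ be the set of sums of two squares, $\cE_n=\{\xi\in\Z[i]:|\xi|^2=n\}$, and $r_2(n)=\#\cE_n$. We use the classical estimates
\begin{equation}\label{eq:classical}
\sum_{\substack{n\le t\\ n\in\cN}}1\sim\frac{c\,t}{\sqrt{\log t}},\qquad
\sum_{n\le t}r_2(n)=\pi t+O(\sqrt t),\qquad
\sum_{n\le t}r_2(n)^2\ll t\log t,
\end{equation}
where $c>0$ is a constant.

From now on $X$ is large, $L=\log X$, and $n$ is drawn uniformly from $\cN\cap(X,2X]$. ``Almost all $n$'' means with probability $1-o(1)$ as $X\to\infty$. A property of almost all $n$ holds on a set of density one, by taking a union over dyadic $X$. It is well known (see \cite[Section 2]{GW}) that
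\begin{equation}\label{eq:normal}
r_2(n)=L^{\kappa+o(1)}\quad\text{for almost all }n.
\end{equation}
Trivially $\PP(d\mid n)\ll\sqrt L/d$ for every $d$. Moreover,
\begin{equation}\label{eq:div}
\PP(d\mid n)\ll1/d\qquad(d\le X^{1/4}).
\end{equation}
Indeed, let $d^*\le d^2$ be the least positive multiple of $d$ in $\cN$. If $d\mid n$ then $n/d^*\in\cN$, and \eqref{eq:classical} applies.

\subsection{The new eigenfunctions}

The elements of $\Lambda_\phi$ are the solutions of
\begin{equation}\label{eq:spectral}
\sum_{m\in\cN}r_2(m)\Bigl(\frac1{m-\lambda}-\frac m{m^2+1}\Bigr)=c_0\tan\frac\phi2,
\end{equation}
with an absolute constant $c_0$, see \cite{RU,Yesha}. The left side increases between its poles. Each $n\in\cN$ therefore has exactly one new eigenvalue $\lambda(n)$ immediately to its left, and $n\mapsto\lambda(n)$ is an increasing bijection from $\cN$ to $\Lambda$. Put
\[
F_m(x)=\sum_{\xi\in\cE_m}e^{i\langle\xi,x-x_0\rangle},\qquad
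f_m=\frac{F_m}{\sqrt{r_2(m)}},\qquad
G_\lambda=\sum_{m\in\cN}\frac{F_m}{m-\lambda}.
\]
These functions are real, and $g_\lambda=G_\lambda/\|G_\lambda\|_2$, the norm being taken for the probability measure on $\T^2$.

Note that $M(\,\cdot\,;x,r)^{1/2}$ is a seminorm, and that
\begin{equation}\label{eq:trivial}
M(f;x,r)\ll(1+r^{-2})\|f\|_2^2 .
\end{equation}
The average of $e^{i\langle\zeta,z\rangle}$ over $|z|<r$ is $K(r\zeta)$, where $K(z)=2J_1(|z|)/|z|$. The function $K$ is $1$-Lipschitz, $|K|\le1$, and $K(z)\ll(1+|z|)^{-3/2}$.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminary lemmas}

An error which is small in $L^2(\T^2)$ need not be small in mean square on a shrinking disc. We therefore compare $g_\lambda$ and $f_n$ on the disc itself.

\begin{lem}\label{lem:circle}
Let $x\in\T^2$. For almost all $n$, the eigenvalue $\lambda=\lambda(n)$ satisfies $0<n-\lambda<1/2$, and
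\[
\sup_{1\le R\le L^4}M(g_\lambda-f_n;x,R/\sqrt n)\ll L^{-1/20}.
\]
\end{lem}

\begin{proof}
Define
\[
\cH_n=\sum_{\substack{m\le4X\\ m\ne n}}\frac{F_m}{m-n},\qquad
V_n=\sum_{\substack{m\le4X\\ m\ne n}}\frac{r_2(m)}{(m-n)^2},\qquad
\mathcal T=\sum_{m>4X}\frac{F_m}m .
\]
For any real $\lambda$ with $0<n-\lambda\le1/2$, it follows from \eqref{eq:classical} that
\begin{equation}\label{eq:Gsplit}
G_\lambda=\frac{F_n}{n-\lambda}+\cH_n+\mathcal T+O(V_n+1)
\end{equation}
almost everywhere, and that the left side of \eqref{eq:spectral} equals
\begin{equation}\label{eq:specsplit}
\frac{r_2(n)}{n-\lambda}+\cH_n(x_0)-\pi L+O(V_n+1).
\end{equation}
At every point $x'$, Hilbert's inequality gives
\[
\sum_{n\in\Z}\cH_n(x')^2\le\pi^2\sum_{m\le4X}r_2(m)^2\ll XL,
\]
so $\E\,\cH_n(x')^2\ll L^{3/2}$. Also $\E V_n\ll L^{1/2}$. By Markov's inequality and \eqref{eq:normal}, almost all $n$ satisfy
\[
r_2(n)\le L^{0.35},\qquad |\cH_n(x_0)|+V_n\le L^{0.8},\qquad M(\cH_n;x,2^j/\sqrt X)\le L^{1.6},
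\]
the last for all of the $O(\log L)$ integers $j$ with $1/2\le2^j\le2L^4$.

For such $n$, the quantity \eqref{eq:specsplit} is $-(\pi+o(1))L$ at $\lambda=n-1/2$, and tends to $+\infty$ as $\lambda\uparrow n$. Hence $\lambda=\lambda(n)$ lies in $(n-1/2,n)$, and $n-\lambda\sim r_2(n)/\pi L$. Put $c_n=(n-\lambda)/\sqrt{r_2(n)}$, so that $c_n\ll L^{-0.825}$. Since $\|\mathcal T\|_2^2\ll1/X$, we find from \eqref{eq:trivial} and \eqref{eq:Gsplit} that
\[
M(c_nG_\lambda-f_n;x,R/\sqrt n)\ll c_n^2L^{1.6}\ll L^{-1/20}\qquad(1\le R\le L^4).
\]
Finally $\|c_nG_\lambda\|_2^2=1+O(c_n^2(V_n+1))=1+O(L^{-0.85})$, while $f_n^2\le L^{0.35}$ everywhere. We may therefore replace $c_nG_\lambda$ by $g_\lambda$.
\end{proof}

On larger discs no cancellation is needed.

\begin{lem}\label{lem:large}
Let $r_1=L^3/(2\sqrt X)$. For almost all $n$, we have $M(g_{\lambda(n)};x,r)=1+o(1)$ uniformly for $x\in\T^2$ and $r\ge r_1$.
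\end{lem}

\begin{proof}
We may assume $0<n-\lambda<1/2$, where $\lambda=\lambda(n)$. Then $\|G_\lambda\|_2\ge2$, and the Fourier coefficient of $g_\lambda$ at $\xi$ is $O(w(|\xi|^2-n))$, where $w(t)=(1+|t|)^{-1}$. The frequencies with $|\xi|^2>4X$ have total mass $O(1/X)$, and can be discarded by \eqref{eq:trivial}. The mean square of the remaining part over any disc of radius $r\ge r_1$ is $1+O(1/X)+O(Z_n)$, where
\[
Z_n=\sum_{\substack{\xi\ne\xi'\\ |\xi|^2,|\xi'|^2\le4X}}\frac{w(|\xi|^2-n)\,w(|\xi'|^2-n)}{(1+r_1|\xi-\xi'|)^{3/2}} .
\]
The sum of the numerator over $X<n\le2X$ is $O(Lw(|\xi'|^2-|\xi|^2))$. Write $\xi'-\xi=d\zeta$ with $d\ge1$ and $\zeta\in\Z^2$ primitive. Then $|\xi'|^2-|\xi|^2=2d\langle\xi,\zeta\rangle+d^2|\zeta|^2$, and $\langle\xi,\zeta\rangle$ takes each value $O(\sqrt X/|\zeta|)$ times. Therefore
\[
\sum_{X<n\le2X}Z_n\ll L\sum_{d\le4\sqrt X}\Bigl(1+\frac Ld\Bigr)\sum_{\zeta\ne0}\frac{\sqrt X}{|\zeta|(1+r_1d|\zeta|)^{3/2}}
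\ll L\sum_{d\le4\sqrt X}\Bigl(1+\frac Ld\Bigr)\frac{\sqrt X}{r_1d}\ll\frac XL .
\]
Thus $\E Z_n\ll L^{-1/2}$, and Markov's inequality completes the proof.
\end{proof}

The centre enters the rest of the argument through the nondecreasing function
\[
q=q(X)=\min\{d\ge1:\ \|dy\|\le X^{-1/4}\}.
\]

\begin{prop}\label{prop:main}
Fix $x\in\T^2$ and $\epsilon>0$. Suppose that $X\to\infty$ through values for which $R_0=R_0(X)\to\infty$ and $R_0\,q(X)\ge L^{\kappa+\epsilon}$. Then for almost all $n$, we have $M(f_n;x,R/\sqrt n)=1+o(1)$ uniformly for $R_0\le R\le L^3$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:main}]
Take $R_0=\inf_{\lambda\ge X-1}W(\lambda)$. If $\theta(x)<\theta'<\infty$, then $q(X)\to\infty$, and $\|dy\|>\exp(-d^{\theta'})$ for all large $d$. Hence $q(X)>(L/4)^{1/\theta'}$ for large $X$. Taking $\theta'$ close to $\theta(x)$, or using $q\ge1$ if $\theta(x)=\infty$, we see that in both cases of the theorem the hypothesis of Proposition \ref{prop:main} holds with some $\epsilon>0$. The proposition and Lemma \ref{lem:circle} deal with the radii $r\le L^3/\sqrt n$. Lemma \ref{lem:large} deals with all larger radii, and gives the last assertion.
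\end{proof}

\subsection{Factoring a typical energy level}

Fix $0<\eta<1/100$ and let $P=\exp(L^\eta)$. Implied constants may depend on $\eta$ and on other parameters declared to be fixed, but a constant in an exponent $O(\eta)$ is absolute.

For $\omega\in\mathbb{Q}(i)$, let $\den(\omega)$ be the least integer $d\ge1$ with $d\omega\in\Z[i]$. Choose a representative $y\in\CC$, and let $a\in\Z[i]$ be nearest to $qy$. The minimality of $q$ gives $\den(a/q)=q$.

Let $0\ne s\in\cN$ have no prime factor exceeding $P$. Denote by $\mathcal C(s,k)$ the set of $n=sm\in(X,2X]$ for which $m$ is a product of $k$ distinct primes $p>P$, $p\equiv1\pmod 4$. Put
\[
Y=X/s,\qquad N=2^kr_2(s),
\]
so that $r_2(n)=N$ on $\mathcal C(s,k)$. Let $\cW$ consist of the elements of $\cE_s$ and the differences of two distinct elements of $\cE_s$.

\begin{defn}
The pair $(s,k)$ is \emph{regular} if
\begin{enumerate}
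\item[(a)] $s\le\exp(L^{2\eta})$, $r_2(s)\le L^\eta$, and $L^{\kappa-\eta}\le N\le L^{\kappa+\eta}$;
\item[(b)] $\#\mathcal C(s,k)\ge Y/L^2$;
\item[(c)] $|w|\ge L^{-3\eta}\sqrt s$ for all $w\in\cW$;
\item[(d)] $\den(w\bar a/q)\ge q_*:=q^{1-\eta}L^{-7\eta}$ for all $w\in\cW$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:regular}
Almost all $n$ belong to $\mathcal C(s,k)$ for a regular pair $(s,k)$.
\end{lem}

\begin{proof}
Write $n=sm$, where $s$ collects the primes up to $P$. With probability $1-O(\sqrt L/P)$ the number $m$ is squarefree, and then its prime factors are $\equiv1\pmod4$. By \eqref{eq:div}, with the trivial bound for prime powers above $X^{1/4}$, we have $\E\log s\ll L^\eta$. So we may restrict to $s\le\exp(L^{2\eta})$. Next, $r_2(s)/4$ is the number of divisors of $s$ composed of primes $\equiv1\pmod4$. By \eqref{eq:div} its expectation is $O(\sqrt{\log P})=O(L^{\eta/2})$. Together with \eqref{eq:normal} this gives (a). The pairs which satisfy (a) but not (b) account for $O(XL^{2\eta-2}\log L)$ integers, which is negligible.

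For $\alpha\ne\alpha'$ in $\cE_s$, let $\gamma$ be a greatest common divisor. The quotients are coprime and of equal norm, so $\alpha=\gamma\mu$ and $\alpha'=u\gamma\bar\mu$ with $u$ a unit. It follows that
\[
\alpha-\alpha'=\gamma\,c\,\ell,\qquad c\mid2,\qquad 0\ne\ell\in\{\re\mu,\ \im\mu,\ \re\mu\pm\im\mu\}.
\]
Since $|\mu|^2\mid s$, a given $\mu$ arises with probability $O(|\mu|^{-2})$. For a given $\ell$, the possible $\mu$ lie on four lines and satisfy $|\mu|\ge|\ell|/2$. Hence for $V\ge1/2$, the probability that $\ell$ arises from some $\mu$ with $|\mu|\ge V|\ell|$ is $O(1/(V|\ell|))$. Note also that $|\ell|\le2\exp(L^{2\eta})$.

As $|\alpha-\alpha'|/\sqrt s\ge|\ell|/|\mu|$, condition (c) fails with probability $\ll L^{-3\eta}\sum_\ell1/|\ell|\ll L^{-\eta}$. For (d), let $T=\tau(q)L^{3\eta}$, where $\tau$ is the divisor function. The probability that $(q,s)>T$, or that $(q,\ell)>T$ for some $\ell$ which arises, is
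\[
\ll\sum_{d\mid q,\ d>T}\frac{L^{2\eta}}d\le L^{-\eta}.
\]
Otherwise, since each $w\in\cW$ divides $s$ or one of the integers $2s\ell$, we have $\den(w\bar a/q)\ge q/(2T^2)$. This is at least $q_*$ for large $X$.
\end{proof}

We now fix a regular pair; all estimates below are uniform in this choice. By (a), $k\asymp\log L$ and $Y=X^{1-o(1)}$. Let $\varpi=(\varpi_1,\dots,\varpi_k)$ be uniformly distributed over the $k$-tuples of Gaussian integers such that each $|\varpi_j|^2$ is a prime exceeding $P$, and
\[
Y<m:=|\varpi_1\cdots\varpi_k|^2\le2Y .
\]
Each squarefree value of $m$ comes from exactly $8^kk!$ tuples, and any other value from fewer. By (b), the number of tuples is at least $8^kk!\,Y/L^2$, and
\begin{equation}\label{eq:atom}
\PP(m=m_0)\le L^2/Y\quad\text{for every integer }m_0.
\end{equation}
In particular $m$ is squarefree outside an event of probability $O(L^2/P)$, which is smaller than any power of $L$. Conditionally on $m$ being squarefree, $n=sm$ is uniform in $\mathcal C(s,k)$. All the quantities that we average are $L^{O(1)}$, so we may average over $\varpi$ instead of $n$.

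We use Mitsui's prime number theorem \cite{Mitsui} (see also the introduction of \cite{Kai}) in the following form. Fix $B>0$. For $Q\le(\log t)^B$, the number of Gaussian primes of norm at most $t$, in a given invertible class modulo $Q$ and a given sector of angle $\psi$, is
\begin{equation}\label{eq:Mitsui}
\frac{2\psi}{\pi}\cdot\frac{\operatorname{Li}(t)}{\#(\Z[i]/Q)^\times}+O_B\bigl(t(\log t)^{-B}\bigr).
\end{equation}

\begin{lem}\label{lem:coupling}
Fix $A\ge1$ and let $1\le Q\le L^A$. On an extension of the probability space there are independent random variables $m^*,\rho_1,\dots,\rho_k,\zeta_1,\dots,\zeta_k$, with $\rho_j$ uniform in $(\Z[i]/Q)^\times$ and $\zeta_j$ uniform on the unit circle, such that with probability $1-O(L^{-A})$ we have, for all $j$,
\[
\varpi_j\equiv\rho_j\pmod Q,\qquad\Bigl|\frac{\varpi_j}{|\varpi_j|}-\zeta_j\Bigr|\le L^{-A},\qquad\Bigl|\frac m{m^*}-1\Bigr|\le L^{-A}.
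\]
\end{lem}

\begin{proof}
Let $\Delta=1/\lceil L^{A+3}\rceil$. Cut $(P,\infty)$ into intervals $(t,(1+\Delta)t]$, and the circle into $1/\Delta$ equal arcs. Condition on the intervals containing $|\varpi_1|^2,\dots,|\varpi_k|^2$, and let $m^*$ be the product of their left endpoints. By \eqref{eq:atom}, the choices of intervals which do not already force $Y<m\le2Y$ have total probability $O(k\Delta L^2)$. For every other choice the $\varpi_j$ are independent.

Since $L\le(\log t)^{1/\eta}$ for $t\ge P$, formula \eqref{eq:Mitsui} shows that the pair consisting of the residue class and the arc of $\varpi_j$ is uniform, up to $O(\Delta)$ in total variation. (The $O(\sqrt t)$ Gaussian primes of composite norm are negligible.) So for each choice of intervals we can couple $\varpi$ with independent, exactly uniform variables $\rho_j,\zeta_j$, with total failure probability $O(k\Delta L^2)$. Their law does not depend on the intervals, so they are independent of $m^*$.
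\end{proof}

\subsection{An \texorpdfstring{$L^2$}{L2}-mass expansion}

For a sign vector $\sigma\in\{\pm1\}^k$ and $z=(z_1,\dots,z_k)$, write
\[
z^{[\sigma]}=\prod_{\sigma(j)=1}z_j\prod_{\sigma(j)=-1}\bar z_j .
\]
A \emph{label} is a pair $v=(\alpha,\sigma)\in\cE_s\times\{\pm1\}^k$, and we put $-v=(-\alpha,\sigma)$. There are $N$ labels. If $m$ is squarefree, the points $\alpha\varpi^{[\sigma]}$ run once through $\cE_n$.

Given labels $v_\nu=(\alpha_\nu,\sigma_\nu)$, $1\le\nu\le h$, set
\[
\xi_\nu=\alpha_\nu\varpi^{[\sigma_\nu]},\qquad u_\nu=\xi_\nu/|\xi_\nu|,\qquad u^*_\nu=\alpha_\nu\zeta^{[\sigma_\nu]}/\sqrt s ,
\]
with $\zeta$ as in Lemma \ref{lem:coupling}. For a function $\Psi$ of $h$ unit vectors, consider
\begin{equation}\label{eq:I}
I=I(v_1,\dots,v_h)=\E\bigl[\Psi(u_1,\dots,u_h)\,e(\langle\xi_1+\dots+\xi_h,y\rangle)\bigr].
\end{equation}
These correlations control the mass. Indeed,
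\[
M(f_n;x,R/\sqrt n)=\frac1N\sum_{v_1,v_2}e(\langle\xi_1+\xi_2,y\rangle)K(R(u_1+u_2)),
\]
and the terms with $v_2=-v_1$ contribute $1$. Hence, for $n$ uniform in $\mathcal C(s,k)$,
\begin{equation}\label{eq:expansion}
\E\bigl(M(f_n;x,R/\sqrt n)-1\bigr)^2=\frac1{N^2}\sum_{\substack{v_2\ne-v_1\\ v_4\ne-v_3}}I(v_1,\dots,v_4)+O(L^{-1}),
\end{equation}
where
\begin{equation}\label{eq:Psi}
\Psi=K(R(u_1+u_2))\,K(R(u_3+u_4)).
\end{equation}

Returning to general $h$, partition $\{1,\dots,h\}$ into \emph{blocks}, placing $\nu$ and $\nu'$ together when $\sigma_\nu=\pm\sigma_{\nu'}$. For each block $B$, let $\sigma_B$ be either one of the two vectors $\pm\sigma_\nu$, $\nu\in B$. Let $A_B^\pm$ be the sum of the $\alpha_\nu$ with $\sigma_\nu=\pm\sigma_B$, and put
\[
\omega_B=A_B^+\,\bar y+\overline{A_B^-}\,y,\qquad b_B=A_B^+\,\bar a+\overline{A_B^-}\,a .
\]
Changing the sign of $\sigma_B$ conjugates $\omega_B$ and $b_B$. For fixed $h$ and large $X$ we have
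\begin{equation}\label{eq:phase}
\langle\xi_1+\dots+\xi_h,y\rangle=\sum_B\re\bigl(\omega_B\varpi^{[\sigma_B]}\bigr),\qquad|\omega_B-b_B/q|\le X^{-1/5}.
\end{equation}

\subsection{The minor arcs}

Call $\omega\in\CC$ \emph{$D$-major} if $\|d\omega\|\le D/\sqrt Y$ for some integer $1\le d\le D$. This property is preserved by conjugation, and the difference of two $D$-major numbers is $2D^2$-major. We shall show that $I$ is negligible unless every $\omega_B$ is major. The tool is a standard multilinear form of Weyl's inequality, whose proof we include.

\begin{lem}\label{lem:Weyl}
For each $t\ge2$ there is $C_t$ with the following property. Let $0<\delta\le1/2$, let $Z_1,\dots,Z_t\ge\delta^{-C_t}$, and put $Z=Z_1\cdots Z_t$. Let $\Phi:\CC^t\to\R$ be $\R$-linear in each variable, and let $\beta_c:\Z[i]\to[0,1]$ be supported in $|\gamma|\le Z_c$. If
\[
\Bigl|\sum_{\gamma_1,\dots,\gamma_t}\beta_1(\gamma_1)\cdots\beta_t(\gamma_t)\,e(\Phi(\gamma_1,\dots,\gamma_t))\Bigr|\ge\delta Z^2,
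\]
then there is an integer $1\le d\le\delta^{-C_t}$ with $\|d\Phi(\gamma)\|\le\delta^{-C_t}/Z$ for all $\gamma\in\{1,i\}^t$.
\end{lem}

\begin{proof}
Constants may depend on $t$. It suffices to treat one coefficient $\omega=\Phi(\gamma)$, $\gamma\in\{1,i\}^t$, and then to multiply the resulting integers $d$. In the $c$th variable, fix the coordinate orthogonal to $\gamma_c$. This can be done so that the sum over the remaining integer coordinates $|z_c|\le Z_c$ has modulus $\gg\delta Z$. The summand is now $e(\omega z_1\cdots z_t)$ times bounded factors, each of which is independent of some $z_c$; here we use $t\ge2$. After $t$ applications of the Cauchy--Schwarz inequality these factors disappear, and the average of $e(\omega\prod_c(z_c-z_c'))$ is $\gg\delta^{2^t}$. We fix the $z_c'$ so as to preserve this lower bound in modulus.

It remains to prove the following claim, for $t\ge1$. If $e(\omega z_1\cdots z_t)$ has average of modulus at least $\delta$ as the $z_c$ run over intervals in $[-2Z_c,2Z_c]$ of lengths at least $Z_c$, then $\|d\omega\|\le\delta^{-O(1)}/Z$ for some $1\le d\le\delta^{-O(1)}$. For $t=1$, sum the geometric series. For $t>1$, there are $\gg\delta Z_t$ values of $z_t$ for which the average over the other variables has modulus at least $\delta/2$. By induction and the pigeonhole principle, a single $d\le\delta^{-O(1)}$ satisfies
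\[
\|d\omega z\|\le\delta^{-O(1)}/(Z_1\cdots Z_{t-1})
\]
for at least $\delta^{O(1)}Z_t$ integers $1\le z\le2Z_t$. The claim now follows from Vinogradov's lemma \cite[Lemma 3.2]{GT}: if $\|\omega'z\|\le\varepsilon$ for at least $\delta'H\ge2$ of the integers $1\le z\le H$, where $8\varepsilon\le\delta'<1/2$, then $\|d'\omega'\|\ll\varepsilon(\delta')^{-O(1)}/H$ for some $1\le d'\ll(\delta')^{-O(1)}$. Its hypotheses hold if $C_t$ is large enough.
\end{proof}

\begin{lem}\label{lem:minor}
Fix $h,A\ge1$. There is $C=C(h,A)\ge1$ such that the following holds for large $X$. If $|\Psi|\le1$, $\Psi$ is $L^A$-Lipschitz, and $|I|\ge L^{-A}$, then every $\omega_B$ is $L^C$-major.
\end{lem}

\begin{proof}
Partition $\{1,\dots,k\}$ into $t$ nonempty sets, $2\le t\le2^h$, on each of which all the $\sigma_\nu$ are constant. Let $k_c$ be the size of the $c$th set, and $\gamma_c$ the product of the $\varpi_j$ over it. By unique factorization, a value of $\gamma_c$ comes from at most $4^{k_c}k_c!$ tuples. Our lower bound for the total number of tuples shows that $(\gamma_1,\dots,\gamma_t)$ has probability mass function
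\[
\varrho\,\beta_1(\gamma_1)\cdots\beta_t(\gamma_t)\,\mathbf 1_{Y<|\gamma_1\cdots\gamma_t|^2\le2Y},
\]
where $\varrho\le L^2/Y$ is a constant, $0\le\beta_c\le1$, and $\beta_c$ is supported in $P<|\gamma|^2\le2Y$. View each $\sigma_B$ as an element of $\{\pm1\}^t$. The phase \eqref{eq:phase} becomes the multilinear form $\Phi(\gamma)=\sum_B\re(\omega_B\gamma^{[\sigma_B]})$.

Let $\Delta=L^{-2A-3}$. Cut the range of each $\gamma_c$ into $O(L/\Delta^2)$ polar boxes, with ratio of radii at most $1+\Delta$ and angle at most $\Delta$. By \eqref{eq:atom}, the products of boxes on which the indicator is not constant have total probability $O(\Delta L^2)$. On each product of boxes, $\Psi$ is constant up to $O(\Delta L^A)$. Since $|I|\ge L^{-A}$, there is a product of boxes on which the indicator equals $1$, and over which the sum of $\prod_c\beta_c(\gamma_c)\,e(\Phi(\gamma))$ has modulus $\gg L^{-A-2}(\Delta^2/L)^tY$.

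Apply Lemma \ref{lem:Weyl}, with $Z_c\ge\sqrt P$ the outer radii of these boxes, so that $Z\asymp\sqrt Y$. We obtain $d\le L^{O_{h,A}(1)}$ with $\|d\Phi(\gamma)\|\le L^{O_{h,A}(1)}/\sqrt Y$ for all $\gamma\in\{1,i\}^t$. The $2^t$ functions $\gamma\mapsto\gamma^{[\sigma]}$ are orthogonal on $\{1,i\}^t$, and the vectors $\pm\sigma_B$ are all distinct. Therefore
\[
2^{t-1}\omega_B=\sum_{\gamma\in\{1,i\}^t}\Phi(\gamma)\,\overline{\gamma^{[\sigma_B]}} .
\]
The coefficients $\overline{\gamma^{[\sigma_B]}}$ are units of $\Z[i]$, and the lemma follows.
\end{proof}

\subsection{The major arcs}

Here we need some complete exponential sums. Let $U_Q$ be the group $\{\rho/\bar\rho:\rho\in(\Z[i]/Q)^\times\}$, and let $\E_w$ denote the average over $w\in U_Q$. Note that $\bar w=w^{-1}$ on $U_Q$.

\begin{lem}\label{lem:complete}
Fix an integer $H\ge1$. For $Q\ge1$ and $b,b'\in\Z[i]$,
\begin{align}
\E_w\,e\bigl(\re(bw^H)/Q\bigr)&\ll\den(b/Q)^{-1/2+\eta},\label{eq:Kloost}\\
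\E_w\den\bigl((bw^H+b')/Q\bigr)^{-1}&\ll Q^\eta\den(b/Q)^{-1}.\label{eq:denavg}
\end{align}
\end{lem}

\begin{proof}
The group $U_Q$ is the product of the $U_{p^j}$ over $p^j\,\|\,Q$, and it maps onto $U_{Q'}$ when $Q'\mid Q$. We have $\#U_{p^j}\gg p^j$, since at most $2p^j$ classes satisfy $\rho\equiv\bar\rho$. Also $(\Z[i]/p^j)^\times$ has a bounded number of generators. Hence for fixed $H$,
\begin{equation}\label{eq:roots}
\text{$w^H$ takes any given value on a proportion $O(p^{-j})$ of $U_{p^j}$.}
\end{equation}

For \eqref{eq:Kloost}, it is enough to prove the bound $O(p^{-j/2})$ when $Q=p^j$ and $p\nmid b$. Let $j=1$; we may assume $p\nmid2H$. Then $U_p$ is the conic $w\bar w=1$. On it, $\re(bw^H)=(bw^H+\bar bw^{-H})/2$ is a rational function with one or two poles, of order $H$. The required estimate is therefore Weil's bound for exponential sums on curves \cite{Bombieri}.

Let $j\ge2$, $l=\lfloor j/2\rfloor$, and $z=bw^H$. Multiplying $w$ by $(1+itp^l)/(1-itp^l)$, $t\in\Z$, changes $\re z$ into
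\[
\re z-2Htp^l\im z-2H^2t^2p^{2l}\re z\pmod{p^j}.
\]
The average of our exponential over $t$ vanishes unless $p^l\mid2H\im z$, and in that case it is $O(p^{l-j/2})$. This last bound is trivial if $j$ is even or $p\mid2H$. Otherwise $p\nmid\re z$, and we have a quadratic Gauss sum. Now suppose that $w$ and $w'$ both satisfy the divisibility condition. Modulo $p^l/(p^l,2H)$, the numbers $bw^H$ and $bw'^H$ are then invertible rational integers. So $(w/w')^H$ equals its conjugate, that is, $(w/w')^{2H}\equiv1$. By \eqref{eq:roots}, such $w$ form a proportion $O(p^{-l})$. This proves \eqref{eq:Kloost}.

For \eqref{eq:denavg}, let $d\mid Q$, and write $db/Q=b''/Q'$ with $Q'=\den(db/Q)\ge\den(b/Q)/d$. Suppose that $w$ and $w'$ both give the denominator $d$. Then $u=(w/w')^H$ satisfies $b''(u-1)\equiv0\pmod{Q'}$. Conjugating and multiplying by $u$ gives $\overline{b''}(u-1)\equiv0$. As $\gcd(\re b'',\im b'',Q')=1$, we get $2(u-1)\equiv0\pmod{Q'}$. By \eqref{eq:roots}, such $w$ form a proportion $O(Q^{\eta/2}d/\den(b/Q))$. Multiply by $1/d$ and sum over $d\mid Q$.
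\end{proof}

For a quadruple of labels, and independent uniform $\rho_j\in(\Z[i]/q)^\times$, define
\[
\cS=\E\,e\Bigl(\frac1q\sum_B\re\bigl(b_B\rho^{[\sigma_B]}\bigr)\Bigr).
\]

\begin{lem}\label{lem:S}
If the vectors $\sigma_B$ are linearly independent, then
\[
\cS\ll\prod_B\den(b_B/q)^{-1/2+\eta}.
\]
Otherwise there are four blocks, a relation $\pm\sigma_1\pm\sigma_2\pm\sigma_3\pm\sigma_4=0$ holds, and $\cS\ll q^{3\eta}/q_*$.
\end{lem}

\begin{proof}
For $w\in U_q$ and $l\in\Z^k$, the substitution $\rho_j\mapsto\rho_jw^{l_j}$ preserves the law of $\rho$, and multiplies $\rho^{[\sigma_B]}$ by $w^{\langle\sigma_B,l\rangle}$. The vectors $(\langle\sigma_B,l\rangle)_B$ form a lattice generated by sign vectors of length at most $4$, and there are finitely many such lattices. So, for an absolute integer $H$, this lattice contains $H$ times every integer vector in its real span.

If the $\sigma_B$ are independent, we can thus multiply each $\rho^{[\sigma_B]}$ separately by $w_B^H$. Averaging over the $w_B$ and using \eqref{eq:Kloost} gives the first assertion.

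If $\sigma\ne\pm\sigma'$, the product $\sigma(j)\sigma'(j)$ takes both signs. So $c\sigma+c'\sigma'$ can be a sign vector only if $|c+c'|=|c-c'|$, that is, $cc'=0$. A dependence therefore requires four blocks; let it be $\sum c_\nu\sigma_\nu=0$. Square the identity $c_1\sigma_1+c_2\sigma_2=-c_3\sigma_3-c_4\sigma_4$ coordinatewise, and add the largest and the smallest coordinate. This gives $c_1^2+c_2^2=c_3^2+c_4^2$. The same holds for the other two pairings, so all the $|c_\nu|$ are equal.

Number the blocks $B_1,\dots,B_4$, and choose signs so that $\sigma_{B_1}+\sigma_{B_2}=\sigma_{B_3}+\sigma_{B_4}$. Our lattice has rank three, and contains $H$ times each of $(1,0,1,0)$, $(0,1,0,1)$ and $(1,0,0,1)$. Let $z_\nu=b_{B_\nu}\rho^{[\sigma_{B_\nu}]}$, so that $\den(z_\nu/q)\ge q_*$ by (d). We may replace the phase in $\cS$ by
\[
\frac1q\re\bigl((z_1w_3^H+z_3)w_1^H+(z_2+z_4w_3^H)w_2^H\bigr),\qquad w_1,w_2,w_3\in U_q.
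\]
Average over $w_1$ and $w_2$ using \eqref{eq:Kloost}. Then average over $w_3$ using the Cauchy--Schwarz inequality and \eqref{eq:denavg}. The result is $O(q^{3\eta}/q_*)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

The proposition rests on the following variance estimate. It is essential that the term $1/R$ carries no power of $L$.

\begin{lem}\label{lem:variance}
Fix $\epsilon>0$, and let $\eta$ be sufficiently small in terms of $\epsilon$. Let $(s,k)$ be regular, and let $n$ be uniform in $\mathcal C(s,k)$. If $1\le R\le L^4$ and $qR\ge L^{\kappa+\epsilon}$, then
\[
\E\bigl(M(f_n;x,R/\sqrt n)-1\bigr)^2\ll\frac1R+L^{-\eta}.
\]
\end{lem}

\begin{proof}
We estimate the sum in \eqref{eq:expansion}. Let $D=L^C$ with $C=C(4,5)$, and call a quadruple \emph{major} if all its $\omega_B$ are $D$-major. By Lemma \ref{lem:minor}, the other quadruples have $|I|<L^{-5}$. An error $O(L^{-5})$ in every $I$ contributes $O(L^{-4})$ to \eqref{eq:expansion}, and such errors will be ignored.

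The number of quadruples with $t$ blocks is
\begin{equation}\label{eq:count}
\ll2^{kt}r_2(s)^4\le N^tL^{4\eta}.
\end{equation}
In particular, those with one block contribute $O(L^{4\eta}/N)=O(L^{-\eta})$.

Let $\cJ=\E|\Psi(u_1^*,\dots,u_4^*)|$, with $\Psi$ as in \eqref{eq:Psi}. Lemma \ref{lem:coupling} with $Q=1$ gives $|I|\le\cJ+O(L^{-5})$. We claim that
\begin{equation}\label{eq:J}
\cJ\ll\begin{cases}
R^{-1}&\text{if }\sigma_1\ne\sigma_2,\\
R^{-2}&\text{if $\sigma_1,\dots,\sigma_4$ are linearly independent},\\
L^{3\eta}R^{-1}&\text{in all cases}.
\end{cases}
\end{equation}
The average of $|K(R(1+u))|$ over the unit circle is $O(1/R)$. In the first case $u_1^*/u_2^*$ is uniform. In the second, $u_1^*/u_2^*$ and $u_3^*/u_4^*$ are uniform and independent. Finally, if $\sigma_1=\sigma_2$, then $v_2\ne-v_1$ gives $\alpha_1+\alpha_2\in\cW$, so that $|u_1^*+u_2^*|\ge L^{-3\eta}$ by (c). This proves \eqref{eq:J}.

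We also need a remark on rational approximation. Suppose that $q\le X^{1/10}$, that $\omega$ is $2D^2$-major, and that $|\omega-b/q|\le X^{-1/5}$ with $b\in\Z[i]$. For the corresponding $d\le2D^2$ we have $\|db/q\|<1/q$. So $db/q$ is a Gaussian integer, and it is the one nearest to $d\omega$. Thus
\begin{equation}\label{eq:unique}
\den(b/q)\le2D^2,\qquad|\omega-b/q|\le2D^2/\sqrt Y .
\end{equation}

\smallskip
\emph{Case I: $q_*>2D^2$.} Then $w\bar y$ is not $2D^2$-major for any $w\in\cW$. Otherwise, multiplying by $\bar w$, we would have $\bigl\|d|w|^2y\bigr\|\le X^{-1/4}$ for some $d\le2D^2$. This forces $q\le d|w|^2\le X^{1/10}$, and \eqref{eq:unique} with $b=w\bar a$ contradicts (d).

Consequently a major quadruple has no block of size one, and we need only consider two blocks of size two. Call a block $B=\{\nu,\nu'\}$ \emph{resonant} if $\omega_B$ is $D$-major. Resonance has two properties.
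\begin{enumerate}
\item[(i)] Given $\alpha_\nu,\sigma_\nu,\sigma_{\nu'}$, at most one $\alpha_{\nu'}$ makes $B$ resonant. Indeed, two choices give values of $\omega_B$ whose difference is, up to conjugation, $w\bar y$ with $w\in\cW$.
\item[(ii)] If $\sigma_1=\sigma_2$, the block $\{1,2\}$ is not resonant, because $\alpha_1+\alpha_2\in\cW$.
\end{enumerate}
By (i) there are $O(N^2)$ quadruples with two resonant blocks. By (ii) and \eqref{eq:J}, each has $I\ll1/R$. They contribute $O(1/R)$ to \eqref{eq:expansion}, which finishes this case.

\smallskip
\emph{Case II: $q_*\le2D^2$.} Now $q\le L^{3C}$, so that $q^\eta\le L^{O(\eta)}$ and $q_*\ge qL^{-O(\eta)}$. For a major quadruple, \eqref{eq:phase} and \eqref{eq:unique} give $\omega_B=b_B/q+\beta_B$ with $|\beta_B|\le2D^2/\sqrt Y$. Apply Lemma \ref{lem:coupling} with $Q=q$ and $A$ large in terms of $C$. Outside an event of probability $O(L^{-5})$, the phase \eqref{eq:phase} is congruent modulo $1$ to
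\[
\frac1q\sum_B\re\bigl(b_B\rho^{[\sigma_B]}\bigr)+\sqrt{m^*}\sum_B\re\bigl(\beta_B\zeta^{[\sigma_B]}\bigr)+O(L^{-5}),
\]
and $\Psi(u)=\Psi(u^*)+O(L^{-5})$. Since $\rho$ is independent of $(m^*,\zeta)$,
\[
|I|\le|\cS|\,\cJ+O(L^{-5}).
\]
A block of size one has $\den(b_B/q)\ge q_*$, by (d). We now combine Lemma \ref{lem:S} with \eqref{eq:count} and \eqref{eq:J}.

There are at most $N^4$ quadruples with four independent blocks, and each has $|\cS|\cJ\ll L^{O(\eta)}(qR)^{-2}$. There are $O(N^3L^{4\eta})$ quadruples with four dependent blocks, because three sign vectors leave $O(1)$ choices for the fourth. Each has $|\cS|\cJ\ll L^{O(\eta)}(qR)^{-1}$. The same count and bound hold for quadruples with three blocks, since two of these have size one.

There remain $O(N^2L^{4\eta})$ quadruples with two blocks. In the present case we call a block resonant if $\den(b_B/q)<q_*^{1/2}$. If some block is not resonant, then $|\cS|\cJ\ll L^{O(\eta)}(qR)^{-1/4}$. If both are resonant, then $q_*>1$ and both have size two. Properties (i) and (ii) hold again, by (d) and the inequality $\den(\omega-\omega')\le\den(\omega)\den(\omega')$. So these last quadruples contribute $O(1/R)$, as before.

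Altogether, \eqref{eq:expansion} is
\[
\ll\frac1R+L^{-\eta}+L^{O(\eta)}\Bigl(\frac{N^2}{(qR)^2}+\frac N{qR}+\frac1{(qR)^{1/4}}\Bigr).
\]
Since $N\le L^{\kappa+\eta}$ and $qR\ge L^{\kappa+\epsilon}$, the lemma follows for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By Lemma \ref{lem:regular} we may condition on a regular pair. Fix $0<\delta<1$, and consider the radii $R_j=R_0(1+\delta)^j\le2L^3$, $j\ge0$. By Lemma \ref{lem:variance} and Chebyshev's inequality, the probability that $|M(f_n;x,R_j/\sqrt n)-1|>\delta$ for some $j$ is
\[
\ll\delta^{-2}\sum_j\bigl(R_j^{-1}+L^{-\eta}\bigr)\ll\delta^{-3}\bigl(R_0^{-1}+L^{-\eta}\log L\bigr)=o(1).
\]
The function $r^2M(f_n;x,r)$ is nondecreasing in $r$. Outside this event we therefore have $M(f_n;x,R/\sqrt n)=1+O(\delta)$ for all $R_0\le R\le L^3$. Now let $\delta$ tend to zero sufficiently slowly.
\end{proof}

\section{Proofs of Theorem \ref{thm:sharp} and Theorem \ref{thm:Berry}}

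\subsection{Preliminary lemmas}

A large value at the centre forces a large mass.

\begin{lem}\label{lem:peak}
For $R\ge1$ we have $M(f_n;x,R/\sqrt n)\gg f_n(x)^2/R$.
\end{lem}

\begin{proof}
The mean of $f_n$ over the circle of radius $t/\sqrt n$ about $x$ is $f_n(x)J_0(t)$. Apply the Cauchy--Schwarz inequality on each circle, and use $\int_0^RJ_0(t)^2t\,dt\gg R$.
\end{proof}

Such values occur near rational points.

\begin{lem}\label{lem:nearrational}
Fix $1/\kappa<\vartheta<\infty$. Let $Q\equiv3\pmod8$ be a large prime and $X=\exp(Q^\vartheta)$. Suppose that $|y-b/Q|\le1/X$, where $b\in\Z[i]$ and $Q\nmid b$. Then $f_n(x)^2\gg r_2(n)/Q$ with probability $\gg1$.
\end{lem}

\begin{proof}
Choose $\eta$ with $2\eta<\kappa-1/\vartheta$. By Lemma \ref{lem:regular} and \eqref{eq:div}, we may condition on a regular pair with $Q\nmid s$. Apply Lemma \ref{lem:coupling}, and put $z_v=\bar b\alpha\rho^{[\sigma]}$ for each label $v=(\alpha,\sigma)$. With probability $1-o(1)$,
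\[
F_n(x)=\sum_ve(\re z_v/Q)+o(1).
\]
The ring $\Z[i]/Q$ is a field, and $U_Q$ is its group of elements of norm one, which is cyclic of order $Q+1$. The real number $\mu(z)=\E_we(\re(zw)/Q)$ depends only on the norm of $z$. It therefore takes a common value $\mu$ at all the $z_v$. Each $z_v$ is uniform among the nonzero classes, so Parseval's identity gives
\[
\E\mu^2=\frac1{Q^2-1}\Bigl(\frac{Q^2}{Q+1}-1\Bigr)\sim\frac1Q .
\]
By Weil's bound, $\mu^2\ll1/Q$ always. Hence $\mu^2\ge1/(2Q)$ with probability $\gg1$.

Put $E_\sigma=\sum_{\alpha\in\cE_s}\bigl(e(\re z_{(\alpha,\sigma)}/Q)-\mu\bigr)$, a real number. Let $\sigma'\ne\pm\sigma$, and choose $j,j'$ with $\sigma(j)=\sigma'(j)$ and $\sigma(j')=-\sigma'(j')$. For $w\in U_Q$, multiply $\rho_j$ by $w^{\sigma(j)}$ and $\rho_{j'}$ by $w^{\sigma(j')}$. This multiplies $\rho^{[\sigma]}$ by $w^2$, and fixes $\rho^{[\sigma']}$ and $\mu$. Since $Q+1\equiv4\pmod8$, the element $i$ is not a square in $U_Q$. Pairing $\alpha$ with $i\alpha$, we see that $E_\sigma$ averages to zero over $w$. Thus $\E(E_\sigma E_{\sigma'})=0$, and
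\[
\E\Bigl(\sum_\sigma E_\sigma\Bigr)^2\ll2^kr_2(s)^2\le NL^\eta=o(N^2/Q),
\]
because $Q=L^{1/\vartheta}$ and $N\ge L^{\kappa-\eta}$. So $F_n(x)=N\mu+o(N/\sqrt Q)$ with probability $1-o(1)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}[Proof of part (1)]
By Lemmas \ref{lem:circle} and \ref{lem:peak}, it suffices to show that along some sequence $X\to\infty$,
\begin{equation}\label{eq:goal}
\PP\bigl(f_n(x)^2\ge L^{\kappa-1/\vartheta-o(1)}\bigr)\gg1 .
\end{equation}

First let $y$ be rational with denominator $Q$, and $\vartheta=\infty$. A positive proportion of $n$ are divisible by the square $Q^{8Q}$. Take such an $n$, and let $p^j\,\|\,Q$ and $p^l\,\|\,n$, so that $l\ge8Qj$. If $p\not\equiv1\pmod4$, then $p^j$ divides every $\xi\in\cE_n$. If $p\equiv1\pmod4$, it divides all but a proportion $2j/(l+1)\le1/(4Q)$ of them. So at least three quarters of the points of $\cE_n$ are divisible by $Q$, whence $F_n(x)\ge r_2(n)/2$. Now \eqref{eq:goal} follows from \eqref{eq:normal}.

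Next let $\vartheta<\infty$. We construct primes $Q_j\equiv3\pmod8$ and $b_j\in\Z[i]$ with $Q_j\nmid b_j$, writing $X_j=\exp(Q_j^\vartheta)$. Start from any $b_1/Q_1$ with $Q_1$ large, and choose successively
\[
100X_j\le Q_{j+1}\le200X_j,\qquad\Bigl|\frac{b_{j+1}}{Q_{j+1}}-\frac{b_j}{Q_j}\Bigr|\le\frac1{2X_j}.
\]
The limit $y$ of $b_j/Q_j$ satisfies $|y-b_j/Q_j|\le1/X_j$ for all $j$, and such limits are dense. From $\|Q_jy\|\le Q_j/X_j$ we get $\theta(x)\ge\vartheta$. For $Q_j\le d<Q_{j+1}$ we have
\[
\|dy\|\ge\frac1{Q_{j+1}}-\frac d{X_{j+1}}\gg\frac1{X_j}\ge\exp(-d^\vartheta),
\]
so that $\theta(x)=\vartheta$. Lemma \ref{lem:nearrational} and \eqref{eq:normal} give \eqref{eq:goal} along $X=X_j$.
\end{proof}

\begin{proof}[Proof of part (2)]
As $y\notin\mathbb{Q}^2$, the sequence $\|dy\|$ reaches a new minimum infinitely often. Let $d_1<d_2$ be consecutive places where this happens, and let $a_1,a_2\in\Z[i]$ be nearest to $d_1y,d_2y$. Since $\|d_2y\|<\|d_1y\|$, we have $a_1/d_1\ne a_2/d_2$, and so
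\[
1\le|d_2a_1-d_1a_2|\le2d_2\|d_1y\| .
\]
Put $X_0=(2/\|d_1y\|)^4$. Then $q(X_0)\ge d_2\ge X_0^{1/4}/4$. By monotonicity, $q(X)\ge\log X$ throughout $X_0\le X\le X_0^2$, if $X_0$ is large. In all these ranges Proposition \ref{prop:main} applies with any $R_0\to\infty$. As in the proof of Theorem \ref{thm:main}, we obtain \eqref{eq:main} on all but a proportion $o(1)$ of $\Lambda\cap[X_0,X_0^2]$. Since $X_0$ can be taken arbitrarily large, this gives a set of upper density one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Berry}}

\begin{proof}
It suffices to take $\lambda=\lambda(n)$ with $n$ uniform in $\cN\cap(X,2X]$. Put $\psi_n(z)=f_n(x+z/\sqrt n)$. If $|n-\lambda|<1/2$, then
\[
f_n(x+z/\sqrt\lambda)-\psi_n(z)\ll|z|\sqrt{r_2(n)}/X .
\]
By Lemma \ref{lem:circle}, it is therefore enough to prove convergence in law of $\psi_n$.

Fix $h\ge1$ and $\eta<\kappa/(2h+2)$, and condition on a regular pair. For $z_1,\dots,z_h$ in a fixed compact set,
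\[
\E\,\psi_n(z_1)\cdots\psi_n(z_h)=N^{-h/2}\sum_{v_1,\dots,v_h}I(v_1,\dots,v_h)+o(1),
\]
where $I$ is given by \eqref{eq:I} with $\Psi=\exp(i\sum_\nu\langle u_\nu,z_\nu\rangle)$. By Lemma \ref{lem:minor} with $A=h$, we may restrict to tuples for which every $\omega_B$ is $L^C$-major. For the corresponding $d\le L^C$, the real and imaginary parts of $d\omega_B$ are linear forms in the coordinates of $y$, with integer coefficients of size $X^{o(1)}$. Both lie within $X^{-1/3}$ of an integer. The hypothesis on $y$ forces both forms to vanish identically, which means that $A_B^+=A_B^-=0$. In particular, the phase \eqref{eq:phase} is zero, and every sign vector which occurs in the tuple occurs at least twice.

The tuples with fewer than $h/2$ distinct sign vectors contribute
\[
\ll N^{-h/2}2^{k(h-1)/2}L^{h\eta}\le2^{-k/2}L^{h\eta}=o(1),
\]
since $2^k\ge L^{\kappa-2\eta}$. In the remaining tuples $h$ is even, and the indices fall into pairs $\{\nu,\nu'\}$ with $v_{\nu'}=-v_\nu$. Each pairing comes from $(1+o(1))N^{h/2}$ tuples. For all but a proportion $o(1)$ of these, the $h/2$ sign vectors are linearly independent, because a subspace of dimension at most $h$ contains at most $2^h$ sign vectors and $k\to\infty$. The directions $u_\nu^*$ belonging to different pairs are then independent and uniform. Lemma \ref{lem:coupling} gives
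\[
\E\,\psi_n(z_1)\cdots\psi_n(z_h)=\sum_{\text{pairings}}\ \prod_{\{\nu,\nu'\}}J_0(|z_\nu-z_{\nu'}|)+o(1),
\]
the sum being empty for odd $h$. These are the moments of the required Gaussian field.

For each fixed $\eta$ the errors are uniform over regular pairs, and Lemma \ref{lem:regular} holds. Letting $\eta\to0$ sufficiently slowly, we obtain a set containing almost all $n$ on which all the moments converge. The finite dimensional distributions therefore converge. By the case $h=2$, the integral of $\psi_n^2$ over any fixed disc has bounded expectation on this set. Since $\Delta\psi_n+\psi_n=0$, interior elliptic estimates show that the $C^1$ norm of $\psi_n$ on any fixed disc is bounded in probability. The laws of $\psi_n$ are thus tight for locally uniform convergence, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berry} M. V. Berry, \emph{Regular and irregular semiclassical wavefunctions}, J. Phys. A \textbf{10} (1977), 2083--2091.

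\bibitem{BD} P. M. Bleher and F. J. Dyson, \emph{Mean square value of exponential sums related to representation of integers as sum of two squares}, Acta Arith. \textbf{68} (1994), 71--84.

\bibitem{Bombieri} E. Bombieri, \emph{On exponential sums in finite fields}, Amer. J. Math. \textbf{88} (1966), 71--105.

\bibitem{Bourgain} J. Bourgain, \emph{On toral eigenfunctions and the random wave model}, Israel J. Math. \textbf{201} (2014), 611--630.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens I}, Ann. Inst. Fourier \textbf{32} (1982), 275--286.

\bibitem{GW} A. Granville and I. Wigman, \emph{Planck-scale mass equidistribution of toral Laplace eigenfunctions}, Comm. Math. Phys. \textbf{355} (2017), 767--802.

\bibitem{GT} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. \textbf{175} (2012), 465--540.

\bibitem{Kai} W. Kai, \emph{Notes on Mitsui's Prime Number Theorem with Siegel zeros}, arXiv:2209.11816.

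\bibitem{KeU} J. P. Keating and H. Uebersch\"ar, \emph{Multifractal eigenfunctions for a singular quantum billiard}, arXiv:2103.13448.

\bibitem{KL} P. Kurlberg and S. Lester, \emph{Poisson spacing statistics for lattice points on circles}, arXiv:2112.08522.

\bibitem{KR} P. Kurlberg and L. Rosenzweig, \emph{Scarred eigenstates for arithmetic toral point scatterers}, arXiv:1508.02978.

\bibitem{KU} P. Kurlberg and H. Uebersch\"ar, \emph{Quantum ergodicity for point scatterers on arithmetic tori}, Geom. Funct. Anal. \textbf{24} (2014), 1565--1590.

\bibitem{LR} S. Lester and Z. Rudnick, \emph{Small scale equidistribution of eigenfunctions on the torus}, Comm. Math. Phys. \textbf{350} (2017), 279--300.

\bibitem{Mitsui} T. Mitsui, \emph{Generalized prime number theorem}, Jap. J. Math. \textbf{26} (1956), 1--42.

\bibitem{RU} Z. Rudnick and H. Uebersch\"ar, \emph{Statistics of wave functions for a point scatterer on the torus}, Comm. Math. Phys. \textbf{316} (2012), 763--782.

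\bibitem{RU2} Z. Rudnick and H. Uebersch\"ar, \emph{On the eigenvalue spacing distribution for a point scatterer on the flat torus}, Ann. Henri Poincar\'e \textbf{15} (2014), 1--27.

\bibitem{Sartori} A. Sartori, \emph{Mass distribution for toral eigenfunctions via Bourgain's de-randomisation}, arXiv:1812.00962.

\bibitem{Seba} P. \v{S}eba, \emph{Wave chaos in singular quantum billiard}, Phys. Rev. Lett. \textbf{64} (1990), 1855--1858.

\bibitem{WY} I. Wigman and N. Yesha, \emph{Central limit theorem for Planck-scale mass distribution of toral Laplace eigenfunctions}, Mathematika \textbf{65} (2019), 643--676.

\bibitem{Yesha} N. Yesha, \emph{Small scale equidistribution for a point scatterer on the torus}, arXiv:1905.02413.

\end{thebibliography}
\end{document}
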